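\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\note}[1]{\smallskip\noindent\textit{#1.}\hspace{2mm}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}\hspace{1mm}}

\begin{document}

\title[A barrier proof of Green kernel estimates]{A barrier proof of the Green and Martin kernel estimates for Schr\"odinger operators in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcus found sharp two-sided bounds for the Green kernel of $\Delta+\gamma V$ in a bounded Lipschitz domain $\Omega$, when $|V|\le \bar a\dist(\cdot,\partial\Omega)^{-2}$ and $\gamma$ lies strictly between its critical values. We give a short proof from interior elliptic estimates and the inequalities of Hardy and Sobolev. The boundary Harnack principle is not assumed. It follows, together with the comparison between the Green kernel and the first eigenfunction, from one application of the maximum principle with an explicit barrier.
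\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain, $N\ge3$, and $\delta(x)=\dist(x,\partial\Omega)$. This note concerns the Schr\"odinger operator
$$L=\Delta+\gamma V$$
under the hypotheses
\begin{gather}
V\in C^1(\Omega),\qquad |V|\le \bar a\,\delta^{-2},\label{V1}\\
\gamma_-<\gamma<\gamma_+ .\label{V2}
\end{gather}
Here $\gamma_-$ and $\gamma_+$ are the infimum and the supremum of the numbers $\gamma'$ for which $\Delta u+\gamma'Vu=0$ has a positive solution in $\Omega$. We write $G$ for the minimal positive Green kernel of $-L$ and $\lambda>0$ for its first Dirichlet eigenvalue. The first eigenfunction $\varphi>0$ is normalized by $\varphi(x_0)=1$ at a fixed point $x_0\in\Omega$.

\note{Notation} We write $f\lesssim g$ if $f\le Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$. Unless more is said, constants depend only on the \emph{data}: $N$, $|\gamma|\bar a$, and three numbers defined in Section 2. Two of these, $c_H$ and $M$, describe $\Omega$. The third, $\theta$, measures the gap in \eqref{V2}. The symbols $\wedge,\vee$ denote minimum and maximum.
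\smallskip

For $V=0$, sharp bounds for $G$ are due to Bogdan \cite{Bog}. The Hardy potential in smooth domains was treated in \cite{FMT}, and the general case by Marcus \cite{M}. His proof rests on two substantial results. One is Ancona's boundary Harnack principle (BHP) for weakly coercive operators \cite{An87}, which enters both the interior and the boundary estimate. The other is Pinchover's perturbation theory \cite{P89}, which is used to compare $\varphi$ with $G(\cdot,x_0)$.

More direct proofs of BHP have appeared since. For operators without potential, De Silva and Savin \cite{DS} combine a Carleson estimate with an iteration over scales; see \cite{H1} for an axiomatic development. The closest result to what is needed here is that of Hara \cite[Theorem 7]{H2}, which admits our potentials and also nonlinear equations. His method uses a volume estimate for boundary layers, a weighted Sobolev inequality and a De Giorgi iteration.

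The proof below needs none of these results, and involves neither a Carleson estimate nor an iteration. Like \cite{DS,H2}, it starts from the crude bound $u/w\lesssim\delta^{-m}$ that Harnack chains give for two normalized positive solutions. Our observation is the following. If $\rho$ is a cutoff function, then $\rho^{2m}u$ can exceed a large multiple of $w$ only where $\delta\ll\rho^2$. There the cutoff merely adds a potential of size $\delta^{-3/2}$, and this is absorbed by an explicit supersolution lying between $w$ and $2w$. The eigenvalue $\lambda$ is absorbed as well, so $G$ can be compared with $\varphi$ directly.

We now state the results, which are those of \cite{M}.

\begin{theorem}\label{A}
Assume \eqref{V1}--\eqref{V2} and let $b>0$. For $x,y\in\Omega$ with $0<b|x-y|\le\delta(x)\wedge\delta(y)$,
$$G(x,y)\sim|x-y|^{2-N}.$$
The constants depend on $b$ and the data.
\end{theorem}

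For $x,y\in\overline\Omega$ and $b\ge1$, set $\hat r=\hat r(x,y)=|x-y|\vee\delta(x)\vee\delta(y)$ and
$$A_b(x,y)=\Big\{z\in\Omega:\ \delta(z)\ge \hat r/b,\ \ \big|z-\tfrac{x+y}2\big|\le b\hat r\Big\}.$$

\begin{theorem}\label{B}
Assume \eqref{V1}--\eqref{V2} and let $b\ge1$. For all distinct $x,y\in\Omega$ and all $x_y,y_x\in A_b(x,y)$,
\begin{equation}\label{eB}
G(x,y)\sim|x-y|^{2-N}\,\frac{\varphi(x)\varphi(y)}{\varphi(x_y)\varphi(y_x)}.
\end{equation}
The constants depend on $b$ and the data. If $b\ge b_0:=25M^3$, then $A_b(x,y)\ne\emptyset$.
\end{theorem}

\note{Remark} Let $(\kappa,r_0)$ be the Lipschitz characteristic of $\Omega$ (Section 2). In \cite{M} the points $x_y,y_x$ are taken from a subset of $A_4(x,y)$ when $\hat r\le r_0/(10\kappa)$, and both equal $x_0$ otherwise. Since $x_0\in A_b(x,y)$ in the second case, with $b=\diam\Omega/(\delta(x_0)\wedge \frac{r_0}{10\kappa})$, Theorem \ref{B} covers both choices.

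The dependence of the constants on $\theta$ and on the global shape of $\Omega$ is not displayed in \cite{M}, but it cannot be avoided. For $V=1$ the kernel blows up as $\gamma\uparrow\gamma_+$. For $V=0$ it is arbitrarily small between the neighbouring ends of a long U-shaped tube.
\smallskip

The Martin kernel is $K(x,y)=\lim_{z\to y}G(x,z)/G(x_0,z)$, $y\in\partial\Omega$. The limit exists by \cite{An87}; our argument does not use this and bounds the upper and lower limits alike.

\begin{theorem}\label{C}
Assume \eqref{V1}--\eqref{V2}. For $x\in\Omega$, $y\in\partial\Omega$ and $x_y\in A_b(x,y)$,
$$K(x,y)\sim|x-y|^{2-N}\,\frac{\varphi(x)}{\varphi(x_y)^2}.$$
The constants depend on $b$, $\delta(x_0)$, $\diam\Omega$ and the data.
\end{theorem}

A second consequence is a 3G inequality. Vertical segments are defined in Section 2.

\begin{theorem}\label{D}
Assume \eqref{V1}--\eqref{V2}. Suppose that there are $b_1,C_1>1$ such that $\varphi(y)\le C_1\varphi(x)$ whenever $[x,y]$ is a vertical segment and $b_1\delta(y)\le\delta(x)\le r_0/(10\kappa)$. Then, for distinct $x,y,z\in\Omega$,
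$$\frac{G(x,y)G(y,z)}{G(x,z)}\lesssim|x-y|^{2-N}+|y-z|^{2-N}.$$
The constant depends on $b_1$, $C_1$, $\kappa$, $\diam\Omega/r_0$ and the data.
\end{theorem}

\note{Remark} In \cite{M} this monotonicity is imposed along a class of inner directions governed by a parameter $\Lambda\in(0,1)$. The class contains the vertical directions if $\Lambda>\kappa/\sqrt{1+\kappa^2}$. We make no claim for smaller $\Lambda$, where a boundary point may have no direction in the class.

\section{Notation and preliminaries}

Each point of $\partial\Omega$ is the origin of Euclidean coordinates $(\xi_1,\xi')$ in which, within the cylinder $\{|\xi'|<r_0,\ |\xi_1|<10\kappa r_0\}$, the domain is the region above the graph of a $\kappa$-Lipschitz function of $\xi'$. The pair $(\kappa,r_0)$, $\kappa\ge1$, is fixed. A segment in such a region is \emph{vertical} if it is parallel to the $\xi_1$ axis. These coordinates will be needed only for Theorem \ref{D}.

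Besides Sobolev's inequality, we use four classical facts.

\smallskip
(a) \emph{Hardy's inequality} (see \cite{An86}). There is $c_H>0$ such that $\int|\nabla f|^2\ge c_H\int f^2\delta^{-2}$ for all $f\in H^1_0(\Omega)$.

(b) \emph{The Allegretto--Piepenbrink theorem} (see \cite{P07}). For $q$ locally Lipschitz in $\Omega$, the equation $\Delta u+qu=0$ has a positive solution $u\in C^2(\Omega)$ if and only if $\int|\nabla f|^2\ge\int qf^2$ for all $f\in C_c^\infty(\Omega)$.

(c) \emph{The interior gradient bound.} If $u\in C^2(B_r(x))$ is positive and $|\Delta u|\le ar^{-2}u$, then $|\nabla u(x)|\le C(N,a)u(x)/r$. This is Harnack's inequality followed by the gradient estimate for Poisson's equation \cite[Theorems 8.20 and 3.9]{GT}.

(d) \emph{Bounded Lipschitz domains are uniform} (see \cite{Ai,GO}). There is $M\ge1$ such that any $x,y\in\Omega$ are joined by a curve $\Gamma=\Gamma_{xy}:[0,\ell]\to\Omega$, parametrized by arc length, with
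\begin{equation}\label{curve}
\ell\le M|x-y|,\qquad M\delta(\Gamma(t))\ge\big(\delta(x)\wedge\delta(y)\big)+\big(t\wedge(\ell-t)\big).
\end{equation}
(The usual definition omits $\delta(x)\wedge\delta(y)$. As $\delta$ is $1$-Lipschitz, this term can be added at the cost of tripling $M$.)
\smallskip

The numbers $c_H$ and $M$ can be chosen in terms of $N$, $\kappa$ and $\diam\Omega/r_0$.

By \eqref{V2}, $\gamma=(1-\theta)\gamma'$ for some $\theta\in(0,1]$ and some $\gamma'$ for which $\Delta+\gamma'V$ has a positive solution. Put $\epsilon=\theta c_H/2$. By (a) and (b), for $f\in H_0^1(\Omega)$,
\begin{equation}\label{coer}
Q(f):=\int\big(|\nabla f|^2-\gamma Vf^2\big)\ \ge\ \theta\int|\nabla f|^2\ \ge\ 2\epsilon\int\frac{f^2}{\delta^2}.
\end{equation}
Hence (b) provides a function $s\in C^2(\Omega)$ with
\begin{equation}\label{s}
s>0,\qquad Ls=-\epsilon\,\delta^{-2}s.
\end{equation}
It is the analogue for $L$ of the strong barriers of \cite{An86}. Note that the data are unchanged by dilations.

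By \eqref{coer} and (a), $Q^{1/2}$ is an equivalent norm on $H_0^1(\Omega)$. Thus $-L:H^1_0\to H^{-1}$ is invertible. The symmetric kernel $G$ represents its inverse, because the Dirichlet solutions on an exhaustion of $\Omega$ are $Q$-orthogonal projections of the solution in $H_0^1(\Omega)$ and converge to it.

Since $\varphi\in H_0^1(\Omega)$, (a) gives $\varphi/\delta\in L^2(\Omega)$. Also, the Rayleigh quotient of a bump function supported in $B_{\delta(x)/2}(x)$ shows that
\begin{equation}\label{lambda}
\lambda\lesssim\delta(x)^{-2}\qquad\text{for all }x\in\Omega.
\end{equation}
The next lemma therefore applies to $s$ and $\varphi$ in $\Omega$, and to $G(\cdot,y)$ in $\Omega\setminus\{y\}$.

\begin{lemma}\label{chain}
Let $D\subset\Omega$ be open, and let $u\in C^2(D)$ be positive with $|Lu|\lesssim\delta^{-2}u$. Then
\begin{equation}\label{grad}
|\nabla\log u|\lesssim 1/\dist(\cdot,\partial D).
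\end{equation}
If $\Gamma_{xy}\subset D$ and $\dist(\cdot,\partial D)\ge\delta/2$ on $\Gamma_{xy}$, then
\begin{equation}\label{har}
\Big|\log\frac{u(x)}{u(y)}\Big|\lesssim\log\Big(1+\frac{M|x-y|}{\delta(x)\wedge\delta(y)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{grad}, apply (c) with $r=\frac12\dist(x,\partial D)\le\frac12\delta(x)$. For \eqref{har}, integrate \eqref{grad} along $\Gamma_{xy}$ and use \eqref{curve}.
\end{proof}

\section{Proof of Theorem \ref{A}}

We average over the pole, as in Gr\"uter and Widman \cite{GW}. By the inequalities of H\"older and Sobolev, for every ball $B\subset\Omega$ of radius $t$,
\begin{equation}\label{mean}
t^{-N}\int_B|f|\lesssim t^{1-N/2}\|\nabla f\|_2,\qquad f\in H_0^1(\Omega).
\end{equation}

\begin{lemma}\label{energy}
If $0<2t\le\delta(y)$, there is $v\in H_0^1(\Omega)$ such that
$$\|\nabla v\|_2\lesssim t^{1-N/2},\qquad G(\cdot,y)\lesssim v\quad\text{in }\Omega\setminus B_{2t}(y).$$
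In particular, $G(\cdot,y)/\delta$ is square integrable outside every neighbourhood of $y$.
\end{lemma}

\begin{proof}
Let $v=t^{-N}\int_{B_t(y)}G(\cdot,z)\,dz$. Then
$$\theta\|\nabla v\|_2^2\le Q(v)=t^{-N}\int_{B_t(y)}v\lesssim t^{1-N/2}\|\nabla v\|_2.$$
If $x\notin B_{2t}(y)$, then $G(x,z)\sim G(x,y)$ for $z\in B_t(y)$ by \eqref{grad}, so $G(x,y)\sim v(x)$. The last assertion follows from Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $r=|x-y|$ and $t=c(b\wedge1)r$, where $c=\frac14(1+|\gamma|\bar a)^{-1/2}$. Then $4t\le r\wedge\delta(x)\wedge\delta(y)$, and $|\gamma V|\le t^{-2}$ in $B_t(y)$. By \eqref{grad}, Lemma \ref{energy} and \eqref{mean},
$$G(x,y)\lesssim t^{-N}\int_{B_t(x)}G(\cdot,y)\lesssim t^{-N}\int_{B_t(x)}v\lesssim t^{2-N}.$$

For the lower bound, fix $\eta_0\in C_c^\infty(B_1(0))$ with $\eta_0(\xi)=1+|\xi|^2$ for $|\xi|\le\frac12$, and put $\eta=\eta_0((\cdot-y)/t)$. Then $|L\eta|\lesssim t^{-2}$, and $L\eta\ge(2N-\frac54)t^{-2}>0$ in $B_{t/2}(y)$. Hence
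$$1=\eta(y)=-\int G(\cdot,y)L\eta\lesssim t^{N-2}G(z,y)$$
for some $z$ with $t/2\le|z-y|\le t$. Follow $\Gamma_{xy}$ from $x$ until it first meets the sphere about $y$ through $z$, and then follow a great circle to $z$. This path has length at most $(M+1)r$, and its distance from $\partial\Omega\cup\{y\}$ is at least $t/(2M)$. Since $t\sim r$, \eqref{grad} gives $G(x,y)\sim G(z,y)\gtrsim r^{2-N}$, with constants depending also on $b$.
\end{proof}

\section{Proof of Theorem \ref{B}}

All the boundary analysis is contained in the next lemma. It is a form of BHP in which $u$ and $w$ need not solve the same equation.

The devices in its proof are familiar. High powers of a cutoff occur in Bernstein's method and in the Krylov--Safonov proof of Harnack's inequality. Concave functions of a quotient are a standard source of supersolutions; see \cite{DFP} and the argument of Pinchover reproduced in \cite[Section 2]{M}. That potentials of size $\delta^{-3/2}$ do not affect boundary behaviour is known from \cite{An97}. We have not seen these ideas combined to prove BHP.

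\begin{lemma}\label{key}
Let $P\in\Omega$, $R=M\delta(P)$ and $D=\Omega\cap B_{4MR}(P)$. Suppose that $u,w\in C^2(D)$ are positive and
$$0\le-Lu\le\lambda u,\qquad 0\le-Lw\le\lambda w,\qquad u/\delta\in L^2(D).$$
Then
$$\frac{u(x)}{u(P)}\lesssim\frac{w(x)}{w(P)}\qquad\text{for }x\in\Omega,\ |x-P|\le R.$$
\end{lemma}

\begin{proof}
After dilating and normalizing, we may assume
$$\delta(P)=u(P)=w(P)=s(P)=1.$$
Then $\lambda\lesssim1$ by \eqref{lambda}. We work in $D'=\Omega\cap B_{2R}(P)$, where $\delta\lesssim1$.

For $x\in D'$, the curve $\Gamma_{Px}$ stays in $B_{2MR}(P)$. There $\delta\le4MR$, so $\dist(\cdot,\partial D)\ge\delta/2$. By \eqref{s} and \eqref{lambda}, Lemma \ref{chain} applies to $u$, $w$ and $s$. It gives $m\ge2$, depending only on the data, such that
\begin{equation}\label{crude}
|\nabla u|\lesssim\frac u\delta,\qquad \frac uw+\frac sw+\frac ws\lesssim\delta^{-m}\qquad\text{in }D'.
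\end{equation}

\step{Step 1: the barrier} Let $\alpha=1/(4m)$ and
$$\tau=\frac sw,\qquad \Phi(\tau)=2-\frac1{1+\tau^\alpha},\qquad Z=w\,\Phi(\tau).$$
Then $w\le Z\le2w$. The function $\Phi$ is concave, being a composition of increasing concave functions. By \eqref{crude},
$$1\ge\tau\Phi'(\tau)=\frac{\alpha}{2+\tau^\alpha+\tau^{-\alpha}}\gtrsim\delta^{1/4}.$$
Using $\Delta s=\tau\Delta w+2\nabla w\cdot\nabla\tau+w\Delta\tau$, we compute
$$LZ=(\Phi-\tau\Phi')\,Lw+w\,\Phi''\,|\nabla\tau|^2+\Phi'\,Ls.$$
The first two terms are nonpositive. By \eqref{s}, the third equals $-\epsilon\delta^{-2}\tau\Phi'w$. Hence, for some $c_0>0$ depending only on the data,
\begin{equation}\label{super}
LZ\le-c_0\,\delta^{-7/4}Z\qquad\text{in }D'.
\end{equation}

\step{Step 2: the cutoff} Let $\rho(x)=1-|x-P|^2/(2R)^2$ and $U=\rho^{2m}u$. By \eqref{crude} and $\lambda\lesssim1$,
\begin{equation}\label{cut}
LU=\rho^{2m}Lu+2\nabla(\rho^{2m})\cdot\nabla u+u\,\Delta(\rho^{2m})
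\ge-C\Big(\frac1{\rho\delta}+\frac1{\rho^2}\Big)U
\end{equation}
in $D'$. For $T\ge1$, let $E=\{x\in D':U>TZ\}$. In $E$ we have $T<\rho^{2m}u/w\lesssim(\rho^2/\delta)^m$, that is,
\begin{equation}\label{thin}
\delta\lesssim T^{-1/m}\rho^2.
\end{equation}
In particular $1/\rho\lesssim\delta^{-1/2}$ in $E$. So \eqref{cut} gives $LU\ge-C_0\delta^{-3/2}U$ in $E$, with $C_0$ independent of $T$. By \eqref{thin} we can now fix $T$, depending only on the data, so large that
$$C_0\,\delta^{-3/2}\le c_0\,\delta^{-7/4}\le\epsilon\,\delta^{-2}\qquad\text{in }E.$$
Together with \eqref{super}, this yields
\begin{equation}\label{sub}
-L(U-TZ)\le c_0\,\delta^{-7/4}(U-TZ)\le\epsilon\,\delta^{-2}(U-TZ)\qquad\text{in }E.
\end{equation}

\step{Step 3: the maximum principle} Let $f=(U-TZ)_+$ and $\chi_j=1\wedge(j\delta-1)_+$. Since $f$ vanishes near each point of $\Omega\cap\partial B_{2R}(P)$, the function $\chi_jf$ is Lipschitz with compact support in $D'$. By \eqref{coer}, integration by parts and \eqref{sub},
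\begin{align*}
2\epsilon\int\frac{\chi_j^2f^2}{\delta^2}\le Q(\chi_jf)
&=\int f^2|\nabla\chi_j|^2-\int\chi_j^2f\,L(U-TZ)\\
&\le4\int_{D'\cap\{\delta<2/j\}}\frac{u^2}{\delta^2}+\epsilon\int\frac{\chi_j^2f^2}{\delta^2}.
\end{align*}
Move the last term to the left and let $j\to\infty$. As $u/\delta\in L^2(D)$, we get $f=0$. Thus $\rho^{2m}u\le2Tw$ in $D'$. Since $\rho\ge3/4$ for $|x-P|\le R$, the lemma follows.
\end{proof}

It remains to move each variable away from the boundary in turn, as in \cite{Bog,M}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $r=|x-y|$, $t=r/(12M^2)$ and $\Gamma=\Gamma_{xy}$. Put $x'=x$ if $\delta(x)\ge t$, and $x'=\Gamma(t)$ otherwise. Likewise, put $y'=y$ if $\delta(y)\ge t$, and $y'=\Gamma(\ell-t)$ otherwise. By \eqref{curve},
\begin{equation}\label{prime}
|x-x'|\le t\le M\delta(x'),\qquad |y-y'|\le t\le M\delta(y').
\end{equation}
Hence $|x'-y|$ and $|x'-y'|$ lie between $5r/6$ and $7r/6$, and Theorem \ref{A} gives $G(x',y')\sim r^{2-N}$. We claim that
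\begin{equation}\label{twice}
\frac{G(x,y)}{\varphi(x)\varphi(y)}\sim\frac{G(x',y)}{\varphi(x')\varphi(y)}\sim\frac{G(x',y')}{\varphi(x')\varphi(y')}.
\end{equation}
The first relation is trivial if $x'=x$. Otherwise $\delta(x')\le2t$, and we use Lemma \ref{key} with $P=x'$. Here $|x-P|\le R$ by \eqref{prime}, and $4MR\le8M^2t=2r/3$, so $y\notin\overline D$. Both $G(\cdot,y)/\delta$ and $\varphi/\delta$ belong to $L^2(D)$, the former by Lemma \ref{energy}. Thus Lemma \ref{key} applies to $G(\cdot,y)$ and $\varphi$ in either order, which proves the first relation. The second follows in the same way, with $P=y'$ and the functions $G(x',\cdot)$ and $\varphi$.

This proves \eqref{eB} with $x',y'$ in place of $x_y,y_x$. By \eqref{prime},
$$\hat r\le r+\delta(x)\le 2r+\delta(x')\le25M^3\delta(x'),\qquad \big|x'-\tfrac{x+y}2\big|\le\hat r.$$
So $x'\in A_{b_0}(x,y)$, and the same holds for $y'$. The four points $x',y',x_y,y_x$ therefore lie in $A_{b\vee b_0}(x,y)$. By \eqref{har}, any two values of $\varphi$ on this set are comparable, with a constant depending on $b$ and the data.
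\end{proof}

\section{Theorems \ref{C} and \ref{D}}

In this section, constants have the dependence stated in the respective theorem.

\subsection{Proof of Theorem \ref{C}}
If $z\in\Omega$ is close enough to $y$, then $x_y\in A_{2b}(x,z)$ and $|x_0-z|\sim1$. Moreover, $x_0\in A_{b'}(x_0,z)$ with $b'=\diam\Omega/\delta(x_0)$. By Theorem \ref{B},
$$G(x,z)\sim|x-z|^{2-N}\frac{\varphi(x)\varphi(z)}{\varphi(x_y)^2},\qquad G(x_0,z)\sim\varphi(z).$$
Divide and let $z\to y$. \qed

\subsection{Proof of Theorem \ref{D}}
We first show that, for $y,P\in\Omega$,
\begin{equation}\label{mono}
|y-P|\lesssim\delta(P)\quad\Longrightarrow\quad\varphi(y)\lesssim\varphi(P).
\end{equation}
Let $h=\delta(P)\wedge\frac{r_0}{10\kappa}$, so that $h\sim\delta(P)$. If $b_1\delta(y)>h$, then \eqref{har} applies directly. Otherwise, take the coordinates at a boundary point nearest to $y$. Moving vertically upward from $y$ by at most $2\kappa h$, we reach a point $x$ with $\delta(x)=h$. Then $\varphi(y)\le C_1\varphi(x)$ by hypothesis, and $\varphi(x)\sim\varphi(P)$ by \eqref{har}.

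Now let $x,y,z$ be distinct. By symmetry we may assume $\hat r(y,z)\le\hat r(x,y)$, and then $\hat r(x,z)\le2\hat r(x,y)$. Choose $P_{xy}\in A_{b_0}(x,y)$, and similarly $P_{yz}$ and $P_{xz}$. By Theorem \ref{B},
$$\frac{G(x,y)G(y,z)}{G(x,z)}\sim\Big(\frac{|x-z|}{|x-y|\,|y-z|}\Big)^{N-2}\Big(\frac{\varphi(y)}{\varphi(P_{yz})}\cdot\frac{\varphi(P_{xz})}{\varphi(P_{xy})}\Big)^2.$$
We have $|y-P_{yz}|\lesssim\delta(P_{yz})$ and $|P_{xz}-P_{xy}|\lesssim\hat r(x,y)\lesssim\delta(P_{xy})$. So the second factor is bounded, by \eqref{mono}. By the triangle inequality, the first is at most $(|x-y|^{-1}+|y-z|^{-1})^{N-2}$. \qed

\end{document}
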